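# Relic densities with guaranteed accuracy for any set of coannihilating particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relic density codes keep only the coannihilating particles below some mass, and the resulting error is judged from experience with particular models. We derive error bounds that hold in every model described by the standard density evolution equation. The key result is that $1/\Omega$ is a concave functional of the annihilation rate, and that a channel contributes less the more other channels are present. Omitted channels can therefore raise $1/\Omega$ by no more than they would give on their own, and this bound is sharp. Together with partial-wave unitarity, it leads to a closed formula for the mass cut that guarantees a given accuracy. For s-wave coannihilation with a complex scalar and 1% accuracy, a cut at $1.92\,m_\chi$ suffices for $m_\chi=100$ GeV, while $1.87\,m_\chi$ does not. At 1 TeV the two numbers are 1.62 and 1.57. The customary cut at $1.5\,m_\chi$ can be wrong by more than a factor of two.

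**Keywords:** dark matter, coannihilations, unitarity

## 1 Introduction

The cold dark matter density is now known to about one per cent, $\Omega h^2=0.120\pm0.001$ [1]. To test a thermal relic against this number, one needs a prediction whose error is under similar control.

The calculation has a long history [2]. Coannihilations with heavier partners were introduced in Refs. [3,4], and the relativistic thermal average was developed in Refs. [5,6]. Edsjö, Schelke, Ullio and Gondolo [7] included all neutralino, chargino and sfermion coannihilations and estimated their precision at 1%. They kept particles lighter than $1.5\,m_\chi$. This cut was inferred from mSUGRA scans, and they warned that it need not apply elsewhere. micrOMEGAs instead drops channels whose Boltzmann factor at freeze-out is below a threshold. The value $10^{-6}$ chosen in Ref. [8] corresponds to $m_i+m_j\gtrsim2.55\,m_\chi$.

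Later work has widened the scope of the codes [9], sharpened the analytic approximations [10–12] and relaxed chemical or kinetic equilibrium [13–15]. As far as we know, none of it bounds the error made by leaving particles out. The question matters, since a sudden freeze-out estimate shows that even splittings of order one can control the abundance of a light relic [16].

Here we supply such bounds. We show that $1/\Omega$ is concave in the annihilation rate, find its exact response to an added channel, and determine the largest error that omitted channels can cause. We then apply unitarity, which Griest and Kamionkowski [17] used to bound the relic mass, to bound the masses that must be kept. The mathematical tools, comparison of solutions and convexity, are classical (see e.g. Ref. [18]). All results are analytic, and the tables come from substitution in closed formulas.

Section 2 specifies the framework. In section 3 we establish the general properties of the relic density, and in section 4 we use them to control omitted coannihilations.

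## 2 Particle physics framework

We consider particles $\chi_i$, odd under a conserved parity, with masses $m\equiv m_\chi=m_1\le m_2\le\dots$ and $g_i$ internal states. Antiparticles count as separate species. As in Ref. [7], we assume Maxwell–Boltzmann statistics, kinetic equilibrium with the bath and relative chemical equilibrium among the $\chi_i$, all of which eventually decay to the lightest. Our bounds refer to the exact solution under these assumptions. They do not cover errors in the input masses and cross sections.

At centre-of-mass energy $E$ and momentum $p_{ij}$, we write the annihilation cross sections as

$$g_ig_j\sigma_{ij}=\frac{\pi}{p_{ij}^2}\,\mathcal N_{ij}(E),\qquad \mathcal N_{ij}=(1+\delta_{ij})\sum_\alpha(2J_\alpha+1)\,b_\alpha(E). \tag{2.1}$$

Here $\alpha$ runs over the partial-wave states of the pair, and unitarity requires the annihilation probabilities to obey $0\le b_\alpha\le1$. The sum $\mathcal N=\sum_{ij}\mathcal N_{ij}$ over ordered pairs equals $g_1^2p_{\rm eff}W_{\rm eff}/4\pi E$ in the notation of Ref. [7]. The equilibrium density and annihilation rate of Refs. [6,7] become

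$$n_{\rm eq}=\frac{T}{2\pi^2}\sum_ig_im_i^2K_2(m_i/T),\qquad A=\frac{T}{4\pi^3}\int dE\,E^2\mathcal N(E)K_1(E/T). \tag{2.2}$$

With $x=m/T$ and entropy density $s=2\pi^2h_{\rm eff}T^3/45$, the abundance $Y=n/s$ obeys [5,6]

$$Y'=-\lambda\,(Y^2-y^2),\qquad y=\frac{n_{\rm eq}}{s},\qquad \lambda=\sqrt{\frac{\pi}{45}}\,\frac{M_{\rm Pl}\,m\,g_*^{1/2}}{x^2}\,\frac{A}{n_{\rm eq}^2}, \tag{2.3}$$

where $M_{\rm Pl}=1.221\times10^{19}$ GeV. The evolution starts in equilibrium at some $x_0$, and $\Omega h^2=2.755\times10^8\,(m/{\rm GeV})\,Y(\infty)$ [8].

We need only two properties:

- The rate $\lambda$ is non-negative, piecewise continuous and integrable on $[x_0,\infty)$. Resonances, thresholds, Sommerfeld factors and effective bound-state rates are all allowed.
- The equilibrium abundance decreases to zero, with $\nu\equiv-y'/y>0$. This holds for weak-scale masses in the standard cosmology (Appendix B).

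## 3 Relic density calculation

### 3.1 The density evolution equation and a comparison rule

In terms of $R=1/Y$, Eq. (2.3) reads

$$R'=\lambda\,(1-y^2R^2),\qquad R(x_0)=1/y(x_0). \tag{3.1}$$

We call the solution $R_\lambda$ and define $F[\lambda]=R_\lambda(\infty)$, which is proportional to $1/\Omega$. The offset $F[0]=1/y(x_0)$ is negligible in practice, but we keep it.

Suppose that $\tilde R\ge0$ satisfies $\tilde R'\le\lambda(1-y^2\tilde R^2)+r$ with $r\ge0$. The difference $d=\tilde R-R$ then obeys $d'\le-\lambda y^2(\tilde R+R)\,d+r$. The coefficient of $d$ is not positive, so

$$\tilde R(x)-R(x)\le\max\{0,\tilde R(x_a)-R(x_a)\}+\int_{x_a}^xr\,dx'\qquad(x\ge x_a). \tag{3.2}$$

We refer to this, and to its counterpart with the inequalities reversed, as the comparison rule.

Since $(1/y)'>0$, the rule gives $R\le1/y$. Hence $R$ never decreases, and increasing $\lambda$ can only increase $R$. The ratio $u=yR=Y_{\rm eq}/Y$ satisfies

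$$u'=\lambda y\,(1-u^2)-\nu u, \tag{3.3}$$

so $0<u<1$ for $x>x_0$.

### 3.2 Concavity and diminishing returns

In Eq. (3.3) the rate multiplies a function of the solution. The substitution $u=\tanh\theta$ removes this factor:

$$\theta'=\lambda y-\tfrac12\nu\sinh2\theta . \tag{3.4}$$

The rate is now a pure source, and the sink is convex for $\theta\ge0$.

**Result 1.** *At fixed spectrum and thermal history, $F$ is concave:*

$$F[t\lambda_1+(1-t)\lambda_2]\ge tF[\lambda_1]+(1-t)F[\lambda_2],\qquad0\le t\le1. \tag{3.5}$$

To prove this, start first from a common value $u(x_0)=u_0<1$, so that all $\theta$'s are finite and non-negative. Let $\bar\theta=t\theta_1+(1-t)\theta_2$ and $\bar\lambda=t\lambda_1+(1-t)\lambda_2$. Convexity of $\sinh$ gives

$$\bar\theta'\le\bar\lambda y-\tfrac12\nu\sinh2\bar\theta .$$

The solution of Eq. (3.4) with rate $\bar\lambda$ therefore stays above $\bar\theta$. Since $\tanh$ is increasing and concave on $\theta\ge0$, we get $R_{\bar\lambda}\ge tR_{\lambda_1}+(1-t)R_{\lambda_2}$ at every $x$. By the comparison rule, replacing $u_0$ with 1 changes each $R$ by at most $(1-u_0)/y(x_0)$. Letting $u_0\to1$ proves Eq. (3.5).

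Because $\lambda$ is linear in $W_{\rm eff}$, the cross sections that do not overproduce dark matter form a convex set. Also $F[c\lambda]\le cF[\lambda]$ for $c\ge1$, so a relative error in the rate is never amplified in $\Omega$.

Next we compute the response to a change $\delta\lambda$. Linearising Eq. (3.1) gives $\delta R'=(1-u^2)\,\delta\lambda-2\lambda yu\,\delta R$ with $\delta R(x_0)=0$. Thus

$$\delta F=\int P_\lambda\,\delta\lambda\,dx,\qquad P_\lambda(x)=(1-u^2)\exp\Big[-2\int_x^\infty\lambda yu\,dx'\Big]. \tag{3.6}$$

By Eq. (3.3), $(\ln P_\lambda)'=2\nu u^2/(1-u^2)$, and $P_\lambda(\infty)=1$. The explicit dependence on the rate cancels:

$$P_\lambda(x)=\exp\Big[-2\int_x^\infty\frac{\nu u^2}{1-u^2}\,dx'\Big]. \tag{3.7}$$

The function $P_\lambda$ rises monotonically from 0 to 1. It is the exact form of the step at $x_f$ used in the freeze-out approximation [5]. Since $u$ grows with $\lambda$, Eq. (3.7) shows that $P_\lambda$ *decreases at every temperature when a channel is added*. Inserting $u\le yF$ and $\nu=-y'/y$ also gives $P_\lambda\ge1-y^2F^2$.

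**Result 2.** *Let $\mu\ge0$ be the rate of additional channels, and let $0\le\tilde\lambda\le\lambda$. Then*

$$\int P_{\lambda+\mu}\,\mu\,dx\ \le\ F[\lambda+\mu]-F[\lambda]\ \le\ \int P_\lambda\,\mu\,dx, \tag{3.8}$$

$$F[\lambda+\mu]-F[\lambda]\ \le\ F[\tilde\lambda+\mu]-F[\tilde\lambda]\ \le\ F[\mu]-F[0]. \tag{3.9}$$

*The bound $F[\mu]-F[0]$ cannot be improved, even if the value of $F[\lambda]$ is known.*

Both lines follow from the identity

$$F[\lambda+\mu]-F[\lambda]=\int_0^1dt\int P_{\lambda+t\mu}\,\mu\,dx$$

and the monotonicity of $P$ in the rate.

For the last claim, take rates $\lambda_n$ with a fixed integral $L$ whose weight moves to ever larger $x$. A narrow resonance at $E=(2+\zeta)m$ does this as $\zeta\to0$, since it gives $\lambda\propto x^{-1/2}e^{-\zeta x}$ at large $x$. Apply Eq. (3.8) with $\lambda_n$ as the added channel. The bounds $1-y^2F^2\le P\le1$ then give

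$$F[\mu+\lambda_n]\to F[\mu]+L,\qquad F[\lambda_n]\to F[0]+L. \tag{3.10}$$

The difference tends to $F[\mu]-F[0]$ for every $L$, as claimed.

Equation (3.9) states that $1/\Omega$ is a submodular function of the set of channels. An error bound obtained in one model thus remains valid in every model with the same spectrum and a larger retained rate.

We shall also need a bound that uses no information on $\mu$ at high temperature. The difference $d=R_{\lambda+\mu}-R_\lambda\ge0$ obeys $d'\le(1-u^2)\mu-2\lambda yu\,d$, with $u=yR_\lambda$. At any $x_a>x_0$ we have $d\le(1-u)/y\le(1-u^2)/y$. Integrating and using Eq. (3.6),

$$F[\lambda+\mu]-F[\lambda]\le\frac{P_\lambda(x_a)}{y(x_a)}+\int_{x_a}^\infty P_\lambda\,\mu\,dx . \tag{3.11}$$

### 3.3 Solving the equation with guaranteed accuracy

The error of the integration itself can be bounded with piecewise constant coefficients, a device familiar from Sturm–Liouville problems [19]. Choose nodes $x_0=\xi_0<\dots<\xi_n$ with $y(\xi_k)/y(\xi_{k+1})\le\rho$, and add a last cell ending at $\xi_{n+1}=\infty$. Let $\tau_k$ be the integral of $\lambda$ over cell $k$. If $y$ is replaced by a constant $v$, the cell is crossed exactly by

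$$R\ \to\ \frac{R+\tanh(v\tau_k)/v}{1+vR\tanh(v\tau_k)} . \tag{3.12}$$

Let $R^-$ start from $1/y(x_0)$ and use $v=y(\xi_k)$. Let $R^+$ start from $\rho/y(x_0)$ and use $v=y(\xi_{k+1})$. By the comparison rule, their final values satisfy $F^-\le F\le F^+$.

Moreover, $\rho R^-$ is a supersolution of the equation for $R^+$. On the finite cells this follows from $y(\xi_k)R^-\le1$ and $\rho\,y(\xi_{k+1})\ge y(\xi_k)$. On the last cell it holds once $[y(\xi_n)F^-]^2\le1-1/\rho$. Then

$$F^-\le F\le F^+\le\rho F^-,$$

whatever the structure of the cross section.

## 4 The role of omitted coannihilations

### 4.1 Arbitrary cross sections

We divide the particles into retained and omitted ones, each omitted particle being heavier than all retained ones. From now on $y$ and $\lambda$ refer to the retained particles. We obtain $\mu$ from Eq. (2.3) by inserting the rate $A_{\rm om}$ of all pairs with an omitted member, keeping the retained $n_{\rm eq}$ in the denominator.

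Omitted particles also add degrees of freedom. Let $\eta$ be the ratio of omitted to retained equilibrium densities, and let $a=(1+\eta)^{-2}$. The function $a$ increases to 1 (Appendix B). The complete calculation has abundance $(1+\eta)y$ and rate $a(\lambda+\mu)$, so

$$R_{\rm all}'=(\lambda+\mu)(a-y^2R_{\rm all}^2),\qquad R_{\rm all}(x_0)=\sqrt{a(x_0)}/y(x_0). \tag{4.1}$$

With $Y_{\rm cut}=1/F[\lambda]$, the error as defined in Ref. [7] is

$$\frac{\Delta\Omega}{\Omega}\equiv\frac{\Omega_{\rm cut}-\Omega_{\rm all}}{\Omega_{\rm all}}=Y_{\rm cut}\big(F_{\rm all}-F[\lambda]\big). \tag{4.2}$$

**Result 3.** *Define $D[\lambda]=\int R_\lambda\,a'\,dx$. For arbitrary retained and omitted cross sections,*

$$-D[\lambda]\ \le\ F_{\rm all}-F[\lambda]\ \le\ \min\Big\{F[\mu]-F[0],\ \int P_\lambda\,\mu\,dx\Big\}, \tag{4.3}$$

$$F[\lambda+\mu]-D[\lambda+\mu]\ \le\ F_{\rm all}\ \le\ F[\lambda+\mu]. \tag{4.4}$$

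Since $a\le1$, the comparison rule gives $F_{\rm all}\le F[\lambda+\mu]$. Result 2 then gives the upper bound in Eq. (4.3).

For the lower bounds, take any $\tilde\lambda\le\lambda+\mu$ and put $\tilde R=R_{\tilde\lambda}$. Using $y\tilde R\le1$ and $a\ge a^2$,

$$(a\tilde R)'=a'\tilde R+a\tilde\lambda\,(1-y^2\tilde R^2)\le a'\tilde R+(\lambda+\mu)\big[a-y^2(a\tilde R)^2\big].$$

Initially $a\tilde R\le R_{\rm all}$. The comparison rule, applied to Eq. (4.1), gives $F_{\rm all}\ge F[\tilde\lambda]-D[\tilde\lambda]$. The choices $\tilde\lambda=\lambda$ and $\tilde\lambda=\lambda+\mu$ complete the proof.

The term $D$ limits the known effect by which weakly annihilating partners *increase* the relic density [6,7,20]. Split its integral at any $x_a$, using $R_\lambda\le1/y(x_a)$ before that point and $R_\lambda\le F[\lambda]$ after it. Since $1-a\le2\eta$,

$$D[\lambda]\le\frac1{y(x_a)}+2\eta(x_a)F[\lambda]. \tag{4.5}$$

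The two upper bounds in Eq. (4.3) serve different purposes. The first needs no knowledge of the retained cross sections. The second uses the truncated solution and is exact to first order in $\mu$ when $\eta$ is negligible. Both increase with $\mu$, so an upper bound on the omitted cross sections is all that is needed.

### 4.2 Unitarity and the mass cut

We now omit all particles of mass at least $fm$, with $f>1$, and let $g_{\rm om}$ be their total number of internal states. Every omitted channel has $E\ge E_0=(1+f)m$. We assume that their sum obeys

$$\mathcal N_{\rm om}(E)\le N_0 . \tag{4.6}$$

Unitarity provides $N_0$ once the contributing partial waves are specified. For a Majorana relic coannihilating in the s-wave, Eq. (2.1) gives $N_0=8$ for a complex scalar and $N_0=24$ for a stop. Unitarity alone does not bound a sum over infinitely many waves, so Eq. (4.6) is a hypothesis on the model. However, only its thermal average at $x\ge x_a$ will be used, and $N_0$ enters the cut logarithmically. Weak couplings give $N_0\ll1$.

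From Eq. (2.2) and $(z^2K_2)'=-z^2K_1$,

$$A_{\rm om}\le\frac{N_0}{4\pi^3}\,T^2E_0^2K_2(E_0/T). \tag{4.7}$$

Let $y_1=45g_1x^2K_2(x)/4\pi^4h_{\rm eff}\le y$ be the equilibrium abundance of the lightest particle alone. Let $B(z)=\sqrt{2z/\pi}\,e^zK_2(z)$, which decreases to 1. Inserting Eq. (4.7) in Eq. (2.3) gives

$$\mu\le\frac{C\,e^{-fx}}{y_1(x)}\,\frac{B((1+f)x)}{B(x)},\qquad C=\frac{\sqrt{45}}{4\pi^{5/2}}\,\frac{g_*^{1/2}}{h_{\rm eff}}\,\frac{M_{\rm Pl}}{m}\,\frac{N_0}{g_1}\,(1+f)^{3/2}. \tag{4.8}$$

The factor $h_{\rm eff}$ cancels in $C/y_1$. We may therefore treat $C$ as a constant by taking $h_{\rm eff}$ at $x_a$ and the largest value of $g_*$ for $x\ge x_a$.

The logarithmic slope of $x^2K_2(x)$ exceeds $-1$, so $\mu\le Ce^{-fx}e^{x-x_a}/y_1(x_a)$ for $x\ge x_a$. Equations (3.11) and (4.4), with $P_\lambda\le1$, now give

$$F_{\rm all}-F[\lambda]\le\frac1{y_1(x_a)}\Big[1+\frac{Ce^{-fx_a}}{f-1}\Big]. \tag{4.9}$$

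**Result 4.** *Assume Eq. (4.6). Then $|\Delta\Omega/\Omega|\le\epsilon$, whatever the retained cross sections, if there is an $x_a>x_0$ such that*

$$y_1(x_a)\ge\frac{f}{f-1}\,\frac{Y_{\rm cut}}{\epsilon},\qquad f\ge\frac{\ln C}{x_a},\qquad f-1\ge\frac1{x_a}\ln\frac{2g_{\rm om}f^{5/2}}{g_1\epsilon}. \tag{4.10}$$

The first two conditions, inserted in Eq. (4.9), give $\Delta\Omega/\Omega\le\epsilon$. For the other side, the monotonicity of $B$ gives $\eta\le(g_{\rm om}/g_1)f^{3/2}e^{-(f-1)x}$, so the third condition implies $2\eta(x_a)\le\epsilon/f$. Equation (4.5) then gives $Y_{\rm cut}D\le\epsilon(f-1)/f+\epsilon/f=\epsilon$.

In practice the first condition fixes $x_a$, and the cut is $f=\ln C/x_a$. This resembles the sudden freeze-out estimate of Ref. [16], but it is a rigorous statement, and $x_a$ is set by the required accuracy.

The cut is also close to optimal. Apply Eq. (3.10) to the complete calculation. For a retained resonance close to threshold, $F_{\rm all}-F[\lambda]$ tends to $F_{\rm all}|_{\lambda=0}-F[0]$. Appendix A bounds this quantity from below when Eq. (4.6) is saturated. Table 1 compares the resulting insufficient cuts with the sufficient ones.

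| $m$ | insufficient, $N_0=8$, $g_{\rm om}=2$ | sufficient, $N_0=8$, $g_{\rm om}=2$ | sufficient, $N_0=10^4$, $g_{\rm om}=120$ |
|---|---|---|---|
| 10 GeV | 2.25 | 2.32 (17.37) | 2.72 (17.49) |
| 100 GeV | 1.87 | 1.92 (19.68) | 2.28 (19.85) |
| 1 TeV | 1.57 | 1.62 (21.90) | 1.93 (22.15) |
| 10 TeV | 1.34 | 1.37 (23.99) | 1.65 (24.39) |

**Table 1.** The cut $f$ for 1% accuracy at $\Omega_{\rm cut}h^2=0.12$, with $g_1=2$ and, for illustration, constant $g_*=h_{\rm eff}=86.25$. In parentheses is an $x_a$ satisfying Eq. (4.10). The sufficient cuts also hold for smaller $\Omega_{\rm cut}$.

### 4.3 A few examples

We use the parameters of Table 1 unless stated otherwise.

*Why the empirical cut depends on $\Omega$.* Ref. [7] found that $f=1.5$ was adequate for cosmologically interesting models, but that overabundant ones needed about 1.7. Equations (4.2) and (4.3) explain this: the omitted channels control an absolute error in $1/\Omega$, so the bound on the relative error grows with $\Omega$.

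In their model C, a stop at $1.495\,m$ lowers $\Omega h^2$ from 73.2 to 19.7. This is a gain of 0.037 in $1/\Omega h^2$, and Eq. (4.5) with $x_a=15$ shows that $D$ is below 0.001 in these units. Now keep the masses and stop channels fixed, and increase the neutralino annihilation rate in any way until $\Omega_{\rm cut}h^2=0.115$. By Eqs. (3.9) and (4.4), the stop can then lower $\Omega$ by less than 0.5%.

*When $f=1.5$ is safe.* Equation (4.10) guarantees 1% accuracy with this cut if $g_{\rm om}\le50$ and $N_0$ is small enough. At 100 GeV it suffices that $N_0\le1.4\times10^{-3}$ (take $x_a=19.29$). At 1 TeV it suffices that $N_0\le0.5$ (take $x_a=21.76$).

*When it fails.* Take $m=100$ GeV and a single complex scalar partner at 150 GeV whose s-wave coannihilation saturates unitarity. Appendix A gives $F_{\rm all}|_{\lambda=0}>1.35/Y_{\rm cut}$. Since $F_{\rm all}$ increases with $\lambda$, the error exceeds 35% for *every* retained cross section that gives $\Omega_{\rm cut}h^2=0.12$. By Eq. (3.10) it exceeds 135% for some of them.

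*A cosmological bound on the partner mass.* Retain only the lightest particle, and suppose that it would give $\Omega h^2\ge0.24$ on its own. Coannihilations must then supply at least half of the observed $1/\Omega$. For $m=1$ TeV, $N_0=10^4$, $f=1.63$ and $x_a=\ln C/f$, Eq. (4.9) allows them less than 48%. A partner lighter than 1.63 TeV must therefore exist.

## 5 Conclusions

Within the standard treatment of coannihilations, the estimated accuracy of the relic density can be replaced by a guaranteed one. We have shown that:

1. The inverse relic density is concave in the annihilation rate and submodular in the set of channels, with the exact response function (3.7).
2. The error from omitting particles obeys the two-sided bound (4.3) for arbitrary cross sections, and the bound $F[\mu]-F[0]$ on the effect of omitted channels is sharp.
3. The mass cut (4.10) guarantees any prescribed accuracy. In the s-wave examples of Table 1 it is within 0.07 of the best possible cut.

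These results rely on the single density evolution equation. Whether concavity survives when conversions or elastic scatterings decouple early remains open.

## A An exactly solvable threshold

Consider, for all real $x$ and constants $f>\nu_*>0$,

$$\hat y=n_*e^{-\nu_*(x-x_*)},\qquad\hat\lambda\hat y=\nu_*e^{-f(x-x_*)} .$$

The usual linearisation of the Riccati equation (see e.g. Ref. [11]) leads to Bessel functions. With $\delta=f/\nu_*-1$, $q=\delta/(2+2\delta)$ and $z=e^{-f(x-x_*)}/(1+\delta)$, a solution of Eq. (3.3) is

$$\hat u=K_q(z)/K_{1-q}(z)<1. \tag{A.1}$$

Indeed, the Bessel recurrences give $d\hat u/dz=-(1-\hat u^2)+(1-2q)\hat u/z$, while $z'=-fz=-\hat\lambda\hat y$ and $f(1-2q)=\nu_*$. The small-$z$ limit gives

$$\hat R(\infty)=\frac{\Phi(\delta)}{n_*},\qquad\Phi(\delta)=\frac{\Gamma(q)}{\Gamma(1-q)}\,(2+2\delta)^{-1/(1+\delta)} . \tag{A.2}$$

Now take constant $g_*$ and $h_{\rm eff}$, $\lambda=0$, and one partner of mass $fm$ with $\mathcal N_{\rm om}=N_0$ above threshold. Equation (4.8) is then an equality. For a chosen $x_*$ set

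$$x_b=x_*-5,\qquad\nu_*=\frac{K_1(x_*)}{K_2(x_*)},\qquad n_*=[1+\eta(x_b)]\,y_1(x_*).$$

Because $y_1$ is log-concave and $\eta$ decreases, the complete equilibrium abundance lies below $\hat y$ for $x\ge x_b$. In the same range, the product of the complete rate and abundance is $\mu y_1/(1+\eta)$. It lies above $\hat\lambda\hat y$ provided that

$$Ce^{-fx_*}\ge\nu_*\,[1+\eta(x_b)]\,B(x_b). \tag{A.3}$$

The complete rate then exceeds $\hat\lambda$. Since $\hat u<1$, it follows that $\hat R$ is a subsolution of the complete equation. The comparison rule, with $\hat R(x_b)\le1/\hat y(x_b)$, gives

$$F_{\rm all}\big|_{\lambda=0}\ge\frac{\Phi(\delta)-e^{-5\nu_*}}{n_*}. \tag{A.4}$$

In Table 2 we take $x_*=(\ln C-0.1)/f$. The right-hand side of Eq. (A.3) is below 1.07 in every row, so that condition holds. For $x_0=2$, the offset $Y_{\rm cut}F[0]$ is below $10^{-7}$.

| $m$ | $f$ | $x_*$ | $\Phi$ | worst-case $\Delta\Omega/\Omega$ exceeds |
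|---|---|---|---|---|
| 10 GeV | 2.25 | 17.83 | 1.23 | 1.04% |
| 100 GeV | 1.87 | 20.13 | 1.47 | 1.04% |
| 1 TeV | 1.57 | 22.40 | 1.90 | 1.12% |
| 10 TeV | 1.34 | 24.42 | 2.71 | 1.07% |
| 100 GeV | 1.50 | 24.95 | 2.09 | 135% |

**Table 2.** Lower bounds from Eq. (A.4), for $N_0=8$, $g_{\rm om}=2$ and the other parameters of Table 1.

## B A note about equilibrium densities

The representation

$$B(z)=\frac1{\Gamma(5/2)}\int_0^\infty dt\,e^{-t}\,t^{3/2}\Big(1+\frac t{2z}\Big)^{3/2}=1+\frac{15}{8z}+\frac{105}{128z^2}+O(z^{-3})$$

shows that $B$ decreases to 1.

The logarithmic slope of $z^2K_2(z)$ is $-K_1/K_2$. For a particle of mass $M$ and energy $\omega$, with $z=M/T$, the ratio $K_1/K_2$ is the thermal average of $M/\omega$, so it lies between 0 and 1. Its derivative is minus the covariance of $M/\omega$ and $\omega/M$, and is therefore positive. Thus $z^2K_2$ is decreasing and log-concave, with logarithmic slope above $-1$.

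It follows that $m_iK_1(m_i/T)/K_2(m_i/T)$ increases with $m_i$, so heavier species are depleted faster as $x$ grows. Hence $\eta$ decreases to zero. It also follows that $\nu>0$ whenever

$$\frac{d\ln h_{\rm eff}}{d\ln T}<\frac{xK_1(x)}{K_2(x)} .$$

The right-hand side is 1.1 at $x=2$ and grows like $x-3/2$, so the condition is amply satisfied for weak-scale masses.
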